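# KMS states on C\*-algebras associated with Cremer points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study KMS states for the flow generated by $\log|f'|$, where $f$ is a rational map with a Cremer point. On every small hedgehog we classify the gauge-invariant $\beta$-KMS states, that is, the $\beta$-conformal measures, for $\beta\ne1$. If $\beta<1$, the Dirac measure at the fixed point is the only one. If $\beta>1$, they form the simplex of probability measures on an arc. There is no restriction on the degree or on the rotation number. It follows that the Julia set of every quadratic polynomial with a Cremer cycle carries a continuum of nonatomic ergodic $\beta$-conformal measures for each $\beta\ge2$. Thus the KMS simplex is infinite-dimensional although there is only one branched point.

## 1. Introduction

An irreversible dynamical system gives a Cuntz–Pimsner algebra, and one would like to read the dynamics from its KMS states. For the gauge action the answer is governed by the branched points. Kajiwara and Watatani [KW1] found this for self-similar sets such as the interval and the Sierpinski gasket. Izumi, Kajiwara and Watatani [IKW] proved it for all rational maps: apart from the state given by the Lyubich measure, the extremal KMS states come from branched points. In particular they are finite in number at each temperature.

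The gauge action does not see multipliers. The flow generated by $\log|f'|$ does, and Thomsen [Th] showed that its KMS states correspond to Sullivan's conformal measures [Su]. The known results on these measures also point to finiteness. The conical set carries at most one [DMNU]. Prado [Pr] proved that there is at most one of each exponent for real quadratic polynomials, and for quadratic polynomials which are at most finitely renormalizable and have only repelling cycles. Graczyk and Smirnov [GS] described them under summability conditions. For Collet–Eckmann quadratic polynomials, the KMS states at low temperature again come from the branched point [Th]. We know of no example in the literature of a Julia set with infinitely many ergodic conformal measures of one exponent.

The aim of this paper is to show that Cremer points are a second source of KMS states, and to classify the states which they produce. Every neighborhood of a Cremer fixed point contains an invariant continuum $K$, called a hedgehog [PM1]. We prove that the system on every small hedgehog of every rational map has a phase transition at $\beta=1$ (Theorem 4.8). For $\beta<1$ the Dirac measure is the only $\beta$-conformal measure on $K$. For $\beta>1$ the ergodic ones form an arc starting at the Dirac measure, and all the others on this arc are nonatomic.

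These measures extend to the Julia set when the critical orbits stay away from the other preimages of the Cremer cycle (Theorem 5.2). A theorem of Dudko and Lyubich [DL] gives this condition in degree two. Hence every Cremer quadratic Julia set carries a continuum of ergodic conformal measures of each exponent $\beta\ge2$ (Theorem 5.3). For generic rotation numbers this includes the minimal exponent. We do not decide the case $\beta=1$ on hedgehogs, and we do not classify all conformal measures on these Julia sets.

The closest earlier results concern $\beta=0$. Avila and Cheraghi [AC] proved unique ergodicity of hedgehogs for quadratic polynomials of high type, and Pérez-Marco [PM2] has recently proved it for all germs. For smooth circle diffeomorphisms with irrational rotation number there is exactly one conformal measure of each exponent [DY].

Our method is the sector renormalization of Douady, Ghys and Yoccoz [Y]. We extend it along the long excursions of near-parabolic orbits, as in [Sh], [IS], and follow heights through the tower of renormalizations, as in [AC], [Ch]. To treat arbitrary rational maps we replace the Inou–Shishikura class by a class of families with boundedly many attracting cycles. This class is invariant under renormalization, and a Wiman–Valiron argument shows that its displacement functions are doubling. Perturbing a multiplier in order to count attracting cycles goes back to Fatou. Geyer [G] has recently used the finiteness of the singular set in a different way to prove Douady's conjecture; we do not use his results.

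Section 2 relates KMS states to measures. Section 3 constructs the renormalization, Section 4 gives the classification on hedgehogs, and Section 5 treats Julia sets.

## 2. Hedgehogs and Hilbert C\*-bimodules

Let $f$ be a rational map of degree $d\ge2$ with Julia set $J$. Derivatives of $f$ are measured in the spherical metric. A *Cremer cycle* is a cycle in $J$ with multiplier $e^{2\pi i\theta}$, where $\theta$ is irrational.

**Definition 2.1.** A *hedgehog* at a Cremer fixed point $p$ is a compact connected set $K\supsetneq\{p\}$ such that $f$ is injective near $K$ and $f(K)=K$.

Every neighborhood of $p$ contains a hedgehog [PM1]. In this section $\Lambda$ is either $J$ or a hedgehog.

**Definition 2.2.** A measure $\mu$ on $\Lambda$ is *$\beta$-conformal on $\Lambda$* if
$$\mu(f(B))=\int_B|f'|^\beta\,d\mu$$
for every Borel set $B\subset\Lambda$ on which $f$ is injective. It is *ergodic* if every Borel set $B$ with $B=\Lambda\cap f^{-1}(B)$ is null or conull.

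We denote by $\beta_{\min}(f)$ the least positive exponent of a conformal probability measure on $J$. It lies in $(0,2]$ by [Su].

Put $A=X=C(\Lambda)$, and let $e(x)$ be the local degree of $f$ at $x$. As in [KW2], $X$ is a Hilbert bimodule over $A$ with
$$(a\xi b)(x)=a(x)\xi(x)b(f(x)),\qquad (\xi|\eta)_A(y)=\sum_{x\in\Lambda\cap f^{-1}(y)}e(x)\overline{\xi(x)}\eta(x).$$
Let $\mathcal O_f(\Lambda)$ be its Cuntz–Pimsner algebra. For a hedgehog it is $C(K)\rtimes\mathbb Z$. A continuous real function $\varphi$ on $\Lambda$ defines a flow by $\alpha^\varphi_t(\xi)=e^{it\varphi}\xi$. We define an operator on measures by
$$L^*\delta_y=\sum_{x\in\Lambda\cap f^{-1}(y)}e^{-\beta\varphi(x)}\delta_x ,$$
where preimages are counted without multiplicity. The following is [LN, Section 3], combined with the computation of induced traces in [KW1], [IKW].

**Proposition 2.3.** *Let $\beta>0$. Restriction to $A$ is an affine bijection from the gauge-invariant $\beta$-KMS states for $\alpha^\varphi$ onto the probability measures $\mu$ such that $L^*\mu\le\mu$, with equality off the critical points.*

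On a hedgehog we take $\varphi=\log|f'|$, and then these measures are exactly the $\beta$-conformal ones.

**Lemma 2.4.** *If $\mu$ in Proposition 2.3 is nonatomic and ergodic, the corresponding state is extremal among all $\beta$-KMS states.*

*Proof.* Let $\omega$ be a KMS state whose restriction $\mu'$ to $A$ is nonatomic, and let $\xi\in X^{\otimes k}$ with $k\ge1$. By the Cauchy–Schwarz inequality, $a\mapsto\omega(a\xi)$ is a measure absolutely continuous with respect to $\mu'$. Since $\omega(a\xi)=\omega(\xi a)=\omega((a\circ f^k)\xi)$ for all $a$ and $\xi$, it is carried by the finitely many fixed points of $f^k$. Hence $\omega(\xi)=0$, and the KMS condition shows that $\omega$ is gauge-invariant.

If $\omega$ is dominated by a multiple of the state given by $\mu$, then $\mu'\ll\mu$ and $L^*\mu'=\mu'$. So $d\mu'/d\mu$ is $f$-invariant, and $\mu'=\mu$. ∎

## 3. Renormalization at an indifferent fixed point

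We call $\operatorname{Im}z$ the *height* of $z$, and put $\mathbb H_a=\{\operatorname{Im}z>a\}$ and $\mathcal C=\mathbb C/\mathbb Z$. Maps commuting with $z\mapsto z+1$ are also regarded as maps in the cylinder $\mathcal C$.

Fix an integer $N$. The letters $c,C$ and the symbol $\asymp$ refer to positive constants depending only on $N$, and also on $\beta$ when $\beta$ appears. We shall choose a small $\rho>0$ depending on $N$, and then a large $b$ depending on $N$ and $\rho$.

**Definition 3.1.** An *admissible family* with irrational rotation number $\theta$ is a holomorphic family
$$F_s(z)=z+\theta+s+g_s(z),\qquad |s|<\rho,\quad z\in\mathbb H_0,$$
such that $g_s$ is $1$-periodic, $|g_s(z)|\le e^{-2\pi\operatorname{Im}z}$, and each $F_s$ has at most $N$ attracting cycles in $\mathbb H_0/\mathbb Z$.

**Example 3.1.** Let $f(0)=0$ and $f'(0)=e^{2\pi i\theta}$. For small $r$, the lifts of $e^{2\pi is}f$ under $\iota(z)=re^{2\pi iz}$ form an admissible family. By Fatou's theorem we can take $N=2d-2$.

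By adding an integer to $\theta$ and, if necessary, conjugating by $(s,z)\mapsto(-\bar s,-\bar z)$, we always assume $0<\theta<1/2$. This does not change heights or absolute values of derivatives. Put $F=F_0$ and $G(z)=F(z)-z$. Each $F_s$ is injective on $\mathbb H_2/\mathbb Z$.

**Lemma 3.2.** *There is $y_0=y_0(N,\rho)$ such that, for $y\ge y_0$,*
$$\max_{\operatorname{Im}z=y-1}|G(z)|\le C\max_{\operatorname{Im}z=y}|G(z)|.$$

*Proof.* Define $y_1$ by $e^{-2\pi y_1}=\rho/1000$. On $\mathbb H_{y_1}$ we have $|\partial_sg_s|\le1/500$ for $|s|\le\rho/2$. If $\theta\ge\rho/4$, then $|G|\asymp\theta$ there, and we are done.

Let $\theta<\rho/4$. For $z\in\mathbb H_{y_1}$, the contraction principle gives a unique $s=\sigma(z)$ with $|s|\le\rho/2$ and $F_s(z)=z$. The function $\sigma$ is holomorphic and $1$-periodic, and $|G+\sigma|\le|\sigma|/500$. The multiplier of the fixed point $z$ of $F_{\sigma(z)}$ is $1-\sigma'(z)(1+\partial_sg_s(z))$. Since $|\sigma'|\le\rho/2$ on $\mathbb H_{y_1+1}$, such a fixed point is attracting if $\sigma'(z)\ne0$ and $|\arg\sigma'(z)|\le\pi/4$.

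The function $y\mapsto\log\max_{\operatorname{Im}z=y}|\sigma|$ is convex and nonincreasing. Let $-n(y)$ be its right derivative, so that $n$ is nonincreasing. It suffices to bound $n_0=n(y_1+3)$ in terms of $N$.

Suppose that $n_0$ is large, and put $\epsilon=n_0^{-1/4}$. Set $t_0=y_1+3$ and $t_{i+1}=t_i-2n(t_i)^{-1/2}$, and stop as soon as $n(t_{i+1})\le(1+\epsilon)n(t_i)$. The total displacement is $O(n_0^{-1/4})<1$, and $n$ is bounded on $[y_1+2,\infty)$. So the process stops.

Let $n=n(t_i)$ at the last step. Let $z_*$ maximize $|\sigma|$ at the height $(t_i+t_{i+1})/2$, and put $u(\zeta)=\sigma(z_*+\zeta/n)/\sigma(z_*)$. Then
$$u(0)=1,\qquad |u(\zeta)e^{-i\zeta}|\le e^{\epsilon|\operatorname{Im}\zeta|}\quad(|\operatorname{Im}\zeta|\le n^{1/2}).$$
By the theorems of Montel and Liouville, $u(\zeta)\to e^{i\zeta}$ locally uniformly as $n_0\to\infty$.

Choose $x\in[0,2\pi)$ with $ie^{ix}\sigma(z_*)>0$. If $n_0$ is large in terms of $N$, the equation $u=e^{ix}$ has a solution near each of the points $x+2\pi k$, $0\le k\le N$, and $u'$ is close to $ie^{ix}$ there. These solutions give $N+1$ attracting fixed points of $F_s$ for $s=e^{ix}\sigma(z_*)$, distinct modulo $1$. This is a contradiction. ∎

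We compare $F$ with the flow of a vector field. Put
$$V=G\,(1-G'/2),\qquad M(y)=\max_{\operatorname{Im}z=y}|V(z)|.$$
The function $M$ is nonincreasing, and $M\ge\theta$. If $b$ is large, Lemma 3.2 and the Cauchy estimates give, at all heights $y\ge b-10$,
$$M(y)\le0.51,\qquad M(y-1)\le CM(y),\qquad |G^{(k)}|,\,|V^{(k)}|\le C\min\{M(y),e^{-2\pi y}\}\quad(k=1,2).\tag{3.1}$$
Put $T\zeta=\zeta+1/\theta$.

**Lemma 3.3.** *There are an injective holomorphic map $E:\mathbb H_0\to\mathbb H_b$ and a number $h\ge b$ with the following properties. We have $E'=V\circ E$ and $E\circ T=E+1$, and $E(\zeta)-\theta\zeta$ converges as $\operatorname{Im}\zeta\to\infty$. Let $[m(v),m^+(v)]$ be the range of heights on the curve $\Gamma_v=E(\mathbb R+iv)$. Let $\tau(v,y)$ be the measure of $\{x\in[0,1/\theta):|\operatorname{Im}E(x+iv)-y|\le1\}$. Then:*

1. *$m$ is an increasing $0.51$-Lipschitz homeomorphism of $(0,\infty)$ onto $(b,\infty)$.*
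2. *$|E'(\zeta)|\asymp M(\operatorname{Im}E(\zeta))$.*
3. *$\tau(v,y)\le C/M(y)$ for $y\ge b-4$, and $\tau(v,y)\ge c/M(y)$ for $y\in[m(v),m^+(v)]$.*
4. *$h-C\le m^+(v)\le\max\{m(v),h\}+1$. Moreover, $M(y')\le Ce^{-2\pi(y'-y)}M(y)$ whenever $m(v)\le y\le y'\le m^+(v)$.*

*Proof.* Near $i\infty$, the function $1/V$ has a primitive $z/\theta+o(1)$. Let $E$ be its inverse, continued to the largest upper half-plane which it maps into $\mathbb H_b$. This is not the whole plane, because the mean of $\operatorname{Im}E$ on a horizontal line is affine with slope $\theta$. We translate the variable so that the half-plane is $\mathbb H_0$.

If $E(\zeta_1)=E(\zeta_2)$, uniqueness for the differential equation shows that $E$ has period $\zeta_2-\zeta_1$. The asymptotics of $E$ then give $\zeta_1=\zeta_2$.

(1) Monotonicity is the minimum principle, and $|E'|\le0.51$. If $m(0+)>b$, we could continue $E$ further by solving the differential equation on discs of a fixed radius.

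(2) The upper bound is clear. Let $z_0=E(\zeta_0)$ and $M=M(\operatorname{Im}z_0)$. Follow $z(t)=E(\zeta_0+it)$, $t\ge0$, until $|z(t)-z_0|=1$ for the first time.

We claim that $|V(z(t))|\ge c_1M$ at some such $t$, where $c_1$ depends only on $N$. Indeed, by (3.1) the functions $V(z_0+\cdot)/M$ lie in a fixed normal family on $\mathbb H_{-3}$, and have maximum modulus $1$ on $[0,1]$. A limit of such functions cannot vanish on a nontrivial continuum.

The disc of radius $t$ about $\zeta_0+it$ lies in $\mathbb H_0$ and omits $\zeta_0$. Koebe's one-quarter theorem therefore gives $t|V(z(t))|\le4$, so that $tM\le4/c_1$. Along the path we have $|E''/E'|=|V'\circ E|\le CM$. Hence $|V(z_0)|\ge c_1e^{-4C/c_1}M$.

(3) Let $I$ be the set measured by $\tau(v,y)$. The map $E$ sends $I+i[v,v+1/M(y-2)]$ injectively into the band $|\operatorname{Im}z-y|\le2$ of $\mathcal C$, which has area $4$. By (2),
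$$|I|\,M(y+2)^2/M(y-2)\le C.$$
This gives the upper bound. For the lower bound, follow $\Gamma_v$ from a point of height $y$ for the time $1/M(y-1)\le1/\theta$.

(4) Put $M^0(y)=\max_{\operatorname{Im}z=y}|V-\theta|$, so that $M^0\le2M$. Let $h$ be the least $y\ge b$ with $M^0(y)\le\theta/4$. Above the height $h$ we have $|\operatorname{Im}E'|\le\theta/4$, and the period is $1/\theta$. This gives the upper bound for $m^+$.

By the Schwarz lemma, $e^{2\pi y}M^0(y)$ is nonincreasing. For $b\le y<y'\le h$ we get
$$M(y')\le5M^0(y')\le10e^{-2\pi(y'-y)}M(y).$$
With the upper bound for $m^+$, this proves the last assertion.

Finally let $m^+=m^+(v)<h$. Summing (3) over unit bands gives $1/\theta\le C/M(m^+)$. Hence $e^{2\pi(h-m^+)}\theta/4\le M^0(m^+)\le C\theta$. ∎

From now on $|s|\le2\rho\theta^2$.

**Lemma 3.4.** *Let $\varepsilon>0$. If $\rho$ is small and $b$ is large, then $P_s=E^{-1}\circ F_s\circ E$ is defined on $\mathbb H_1$, commutes with $T$, and satisfies*
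$$|P_s^k(\zeta)-\zeta-k|\le\varepsilon\qquad(\zeta\in\mathbb H_2,\ 0\le k\le10/\theta).$$

*Proof.* Let $z=E(\zeta)$ have height $y$. We have $E'''=V(V'^2+VV'')\circ E$ and
$$V+\tfrac12VV'-G=-\tfrac14G\,(G'^2+GG''+G'V').$$
Taylor's formula and (3.1) give $|F(z)-E(\zeta+1)|\le CM(y)^2e^{-2\pi y}$. Also $|F_s(z)-F(z)|\le2|s|\le4\rho\theta M(y)$.

By Lemma 3.3(2) and Koebe's theorem on the unit disc about $\zeta+1$, the point $P_s(\zeta)$ exists and
$$|P_s(\zeta)-\zeta-1|\le C\,d(\zeta),\qquad d(\zeta):=M(y)e^{-2\pi y}+\rho\theta .$$
The function $d$ varies by a bounded factor on unit discs. By Lemma 3.3(3), its integral over a horizontal period is at most $C(e^{-2\pi b}+\rho)$. The assertion follows by induction on $k$. ∎

Put $\eta=10^{-3}$ and
$$S=\{\operatorname{Im}\zeta>7,\ |\operatorname{Re}\zeta|<5/\theta\},\qquad \Pi=\{\zeta\in S:0\le\operatorname{Re}\zeta<1/\theta\}.$$
We fix $\rho$ and $b$ by taking for $\varepsilon$ an absolute constant, small enough for the next proof.

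**Proposition 3.5.** *There are holomorphic families $\Phi_s:S\to\mathbb C$ and $R_s:\mathbb H_{-1}\to\mathbb C$ such that, wherever both sides are defined,*
$$\Phi_s\circ P_s=\Phi_s+1,\qquad \Phi_s\circ T^{-1}=R_s\circ\Phi_s,\qquad R_s(w+1)=R_s(w)+1.$$
*They have the following properties.*

1. *$|\Phi_s'-1|\le\eta$. The function $\Phi_s(\zeta)-\zeta+10i$ varies by at most $\eta$ between points whose heights differ by at most $2$, and has modulus at most $\eta$ at heights at most $11$.*
2. *For $w\in\mathbb H_0/\mathbb Z$, the set $B_s(w)=E(\Pi\cap\Phi_s^{-1}(w+\mathbb Z))$ is a nonempty finite orbit segment of $F_s$ in $\mathcal C$. These sets are pairwise disjoint. If $R_sw\in\mathbb H_0$, then $F_s$ maps the last point of $B_s(w)$ to the first point of $B_s(R_sw)$.*
3. *With the parameter $s'=1/\theta-1/(\theta+s)$, the maps $R_s$ form an admissible family with rotation number $-1/\theta$ and the same $N$ and $\rho$.*

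*Proof.* We use the usual quasiconformal construction of Fatou coordinates (cf. [Sh]). By Lemma 3.4, on $\mathbb H_4$ the maps $P_s^k$ with $|k|\le10/\theta$ are $O(\varepsilon)$-close in $C^1$ to the translations by $k$. For $0\le x\le1$ and $v>5$, put
$$\psi_s(x+iv)=(1-x)iv+xP_s(iv).$$
Extend $\psi_s$ to $|x|<9/\theta$ by $\psi_s(w+1)=P_s(\psi_s(w))$. Then $\psi_s-\mathrm{id}$ is $O(\varepsilon)$ and $O(\varepsilon)$-Lipschitz. The Beltrami coefficient of $\psi_s$ is $1$-periodic, $O(\varepsilon)$, and holomorphic in $s$. Extend it periodically, and by zero at heights at most $5$.

Let $q_s$ be the solution of the Beltrami equation fixing $0,1,\infty$. It commutes with $w\mapsto w+1$, and $q_s(w)$ is holomorphic in $s$ [AB]. Put $\Phi_s=q_s\circ\psi_s^{-1}-10i$. This map is conformal on a fixed neighborhood of $S$. Differentiating $\Phi_s(\psi_s(w))=q_s(w)-10i$ with respect to $s$ shows that it is holomorphic in $s$.

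The maps $q_s(a+\cdot)-q_s(a)$ fix $0$ and $1$. As $\varepsilon\to0$, they tend to the identity on compact sets, uniformly in $a$. With periodicity and the Cauchy estimates this gives (1).

For $w\in\mathbb H_{-1}$, the set $\Phi_s^{-1}(w+\mathbb Z)$ is the part in $S$ of $\psi_s(q_s^{-1}(w+10i)+\mathbb Z)$. It is an orbit segment of $P_s$ crossing $S$ from left to right. Since $T$ commutes with $P_s$, the map $R_s$ is well defined. Since $E$ is injective modulo $1$ on $\Pi$, the sets $B_s(w)$ are disjoint. If $\zeta$ is the last point in $\Pi$ over $w$, then $T^{-1}P_s\zeta$ is the first point in $\Pi$ over $R_sw$. This proves (2).

As the height tends to infinity, $P_s(\zeta)-\zeta\to1+s/\theta$. So every limit of $\Phi_s'(\cdot+iv)$ as $v\to\infty$ has period $1+s/\theta$, and extends to a bounded entire function. It is therefore the constant $\theta/(\theta+s)$. Thus $R_s(w)-w\to-1/(\theta+s)=-1/\theta+s'$.

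If $|s'|<\rho$, then $|s|\le2\rho\theta^2$. By (1), $|R_s(w)-w+1/\theta-s'|\le\eta+\rho\le1$. The Schwarz lemma gives the bound required in Definition 3.1.

Finally, by (2) and the chain rule, the sets $B_s(w)$ over a cycle of $R_s$ form a cycle of $F_s$ with the same multiplier. Different cycles give different cycles. So $R_s$ has at most $N$ attracting cycles. ∎

We now put $s=0$ and drop it from the notation. We call $B(w)$ the *block* over $w$. For $z=E(\zeta)\in B(w)$ with $\zeta\in\Pi$, we put $\pi(z)=w$ and give $z$ the *weight* $|E'(\zeta)/\Phi'(\zeta)|^\beta$. For a function $u$, put
$$\mathcal Lu(w)=\sum_{z\in B(w)}\operatorname{weight}(z)\,u(z).$$
Let $\mathcal L^*$ be the dual operator on measures.

For $y\ge0$, define $v(y)$ by $\operatorname{Im}\Phi(iv(y))=y$, and put $\ell(y)=m(v(y))$ and $\ell^+(y)=m^+(v(y))$. The function $\ell$ is strictly increasing, unbounded and $0.6$-Lipschitz, and $b<\ell(0)\le b+6$.

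**Lemma 3.6.** *Let $w$ have height $y>0$.*

1. *The heights of the points of $B(w)$ lie in $[\ell(y)-1,\ell^+(y)+1]$, and one of them is at most $\ell(y)+1$.*
2. *For $y'\in[\ell(y),\ell^+(y)]$, the points of $B(w)$ whose height is within $2$ of $y'$ have total weight $\asymp M(y')^{\beta-1}$.*

*Proof.* The points of $\Pi$ over $w$ lie within $2\eta$ of the line $\mathbb R+iv(y)$. Their real parts cross $[0,1/\theta)$ in steps of length $1+O(\varepsilon)$. Since $E$ is $0.51$-Lipschitz, (1) follows. For the same reason, Lemma 3.3(3) shows that the number of points in (2) is $\asymp1/M(y')$. Each has weight $\asymp M(y')^\beta$ by Lemma 3.3(2). ∎

## 4. KMS states on a C\*-algebra associated with a hedgehog

Let $0$ be a Cremer fixed point of $f$. We start with Example 3.1 and apply Proposition 3.5 repeatedly. We write $F_j$ for the member $s=0$ of the $j$-th family, and attach the subscript $j$ to the associated objects. The constants do not depend on $j$.

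Put $Y=10b+100$ and $\ell_{j,n}=\ell_j\circ\cdots\circ\ell_{n-1}$. We have $\ell_j(y)\le0.7y$ for $y\ge Y$. So for $a\ge Y$ we can define $a_j$ by $\ell_{0,j}(a_j)=a$, and
$$a_j\ge1.4^j\,a,\qquad a_j'-a_j\ge1.4^j(a'-a)\quad(a'\ge a).\tag{4.1}$$

For $z\in\mathcal C$, put $w_0(z)=z$ and $w_{j+1}(z)=\pi_j(w_j(z))$ as long as these are defined. Let $y_j(z)$ be the height of $w_j(z)$. Lemma 3.6(1) gives $y_j+3\ge\ell_j(y_{j+1}+3)$. Hence, if all $w_j(z)$ are defined, there is a decreasing limit
$$H(z)=\lim_{n\to\infty}\ell_{0,n}(y_n(z)+3).$$

**Lemma 4.1.** *Let $a\ge Y$.*

1. *If $H(z)\ge a$, then $y_j(z)\ge a_j-3$ for all $j$, and $H(F_0z)=H(z)$.*
2. *We have $h_j>a_j$ for infinitely many $j$.*

*Proof.* (1) The first assertion is clear. By Proposition 3.5(2) and induction, $w_j(F_0z)$ is defined and equals $w_j(z)$ or $F_jw_j(z)$. These two points differ in height by at most $1$, and $\ell_{0,j}$ is $0.6^j$-Lipschitz.

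(2) Otherwise, after increasing $a$, we have $h_j\le a_j$ for all $j$. Lemma 3.3(4) gives $\ell_j^+(a_{j+1}+6)<a_j+5$. Every point above a curve $\Gamma_v$ lies in $E_j(\mathbb H_v)$. So $\pi_j$ is defined on $\mathbb H_{a_j+5}/\mathbb Z$ and maps it into $\mathbb H_{a_{j+1}+5}/\mathbb Z$.

Thus $H\ge a$ on $\mathbb H_{a+5}$. By (1), all orbits starting there stay at height at least $a-3$. Then $0$ lies in the Fatou set, which is a contradiction. ∎

Let $U$ be the disc $\{0\}\cup\iota(\{\operatorname{Im}z\ge Y+3\})$, and fix a hedgehog $K\subset U$. Let $K_0\subset\mathcal C$ correspond to $K\setminus\{0\}$. A set is called *invariant* if the map sends it onto itself.

**Lemma 4.2.** *All $w_j$ are defined on $K_0$, and $H\ge Y$ on $K_0$. Each set $K_j=w_j(K_0)$ is closed, $F_j$-invariant and contained in $\{\operatorname{Im}\ge Y\}$. It has the following property:*

*(∗) no nonempty compact invariant subset of $K_j$ is relatively open.*

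*Proof.* The assertions on $K_j$ hold for $j=0$, since $K$ is connected. Assume them for $j$, and put $\tilde K=E_j^{-1}(K_j)\cap\{\operatorname{Im}\zeta\ge5\}$.

Let $\zeta\in\tilde K$ have height $v$. By Lemma 3.4, its $P_j$-orbit passes within distance $1$ of a point of $\mathbb R+iv$ at which $\operatorname{Im}E_j$ is minimal. Hence $m_j(v)\ge Y-1$, and so $v\ge1.5Y$. It follows that $\tilde K$ is invariant under $P_j$ and $T_j$.

The image of $\tilde K$ in $K_j$ is therefore closed, relatively open and invariant. It contains all points of $K_j$ of large height. By (∗) it is all of $K_j$. So $\pi_j$ is defined on $K_j$, and $K_{j+1}\subset\{\operatorname{Im}\ge Y\}$.

For an invariant set $Q\subset K_j$ we have $\Phi_j^{-1}(\pi_jQ)=S_j\cap E_j^{-1}(Q)$. The maps $E_j$ and $\Phi_j$ are continuous and open. Hence $Q\mapsto\pi_jQ$ is a bijection from the invariant subsets of $K_j$ onto those of $K_{j+1}$, which preserves closedness and boundedness in both directions. This gives the assertions for $j+1$.

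Let $z\in K_0$. Starting from $w_n(z)$, choose the lowest point of the block at each level. By Lemma 3.6(1), we obtain a point of $K_0$ of height at most $\ell_{0,n}(y_n(z))+3$. Hence $H(z)\ge Y$. ∎

In the rest of this section, a *conformal measure on $K_j$* is a locally finite measure which is $\beta$-conformal for $F_j$ in the flat metric of $\mathcal C$.

By Proposition 3.5(2) and the chain rule, $\mathcal L_j^*$ sends a *weighted orbit segment*
$$\sum_{k<L}|(F_{j+1}^k)'(w)|^\beta\,\delta_{F_{j+1}^kw}$$
to a multiple of a weighted orbit segment of $F_j$. For the same reason, $\mathcal L_j^*$ is a bijection from the conformal measures on $K_{j+1}$ onto those on $K_j$. Its inverse restricts a measure to the first points of the blocks, divides by the weight, and pushes forward by $\pi_j$.

Thus a conformal measure $\nu=\nu_0$ on $K_0$ determines conformal measures $\nu_j$ on $K_j$ with $\nu_j=\mathcal L_j^*\nu_{j+1}$.

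**Proposition 4.3.** *If $\beta<1$, there is no nonzero conformal measure on $K_0$.*

*Proof.* Let $\nu$ be one. Choose $a\ge Y$ with $\nu\{\operatorname{Im}\le a-3\}>0$, and put $a'=a+1$. Set
$$p_j=\nu_j\{\operatorname{Im}\le a_j-3\},\qquad p_j'=\nu_j\{|\operatorname{Im}-a_j'|\le5\}.$$

By Lemmas 3.3(4) and 3.6, the points of height at most $a_j$ in any block have total weight at most $CM_j(a_j)^{\beta-1}$. Indeed, the sum over unit bands is dominated by its top term. The map $\pi_j$ sends $\{\operatorname{Im}\le a_j-3\}$ into $\{\operatorname{Im}\le a_{j+1}-3\}$. Hence
$$p_j\le CM_j(a_j)^{\beta-1}p_{j+1}.$$

If $|\operatorname{Im}w-a_{j+1}'|\le5$, then $|\ell_j(\operatorname{Im}w)-a_j'|\le3$. Lemma 3.6(2) gives
$$p_j'\ge cM_j(a_j')^{\beta-1}p_{j+1}'\ge cM_j(a_j)^{\beta-1}p_{j+1}'.$$
Consequently $p_0'/p_0\ge c^j\,p_j'/p_j$.

Apply Lemma 4.1(2) to $a+2$. By (4.1) and Lemma 3.3(4), there are infinitely many $j$ with $\ell_j^+\ge a_j'$ everywhere. For such $j$, let $B_j(w)$ contain a point of height at most $a_j-3$. Then $a_j$ and $a_j'$ both lie in $[\ell_j(\operatorname{Im}w),\ell_j^+(\operatorname{Im}w)]$. Comparing weights within each such block, we obtain
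$$\frac{p_j'}{p_j}\ge c\left(\frac{M_j(a_j)}{M_j(a_j')}\right)^{1-\beta}\ge c\exp\big(2\pi(1-\beta)\,1.4^j\big).$$
Thus $p_0'=\infty$, which contradicts local finiteness. ∎

From now on let $\beta>1$, and put $\kappa=\pi(\beta-1)$. We write $\|\lambda\|$ for the total mass of a measure $\lambda$. Let $D\ge e^{3\kappa}$ be a constant, to be fixed in the next lemma. We say that a finite measure $\lambda\ne0$ is *concentrated at $a$* if it is carried by $\{\operatorname{Im}\ge a-3\}$ and
$$\int e^{\kappa(\operatorname{Im}z-a)}\,d\lambda(z)\le D\|\lambda\|.$$

**Lemma 4.4.** *We can choose $D=D(N,\beta)$ so that the following holds at every level. If $\lambda$ is concentrated at $a'>3$, then $\mathcal L^*\lambda$ is concentrated at $a=\ell(a')$. Moreover,*
$$\|\mathcal L^*\lambda\|\asymp M(a)^{\beta-1}\|\lambda\|,\qquad \mathcal L1\le CM(a)^{\beta-1}\ \text{ on }\{\operatorname{Im}\ge a'-3\}.\tag{4.2}$$

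*Proof.* The support condition follows from Lemma 3.6(1). Put $W(y)=M(\ell(y))^{\beta-1}$, a nonincreasing function. For $w$ of height $y$, Lemmas 3.3(4) and 3.6 give
$$\mathcal L1(w)\asymp W(y),\qquad \mathcal L\big(e^{\kappa(\operatorname{Im}-\ell(y))}\big)(w)\le CW(y).$$

Assume $\|\lambda\|=1$. Since $W$ decreases and $\ell$ increases, Chebyshev's integral inequality gives
$$\int e^{\kappa(\operatorname{Im}-a)}\,d\mathcal L^*\lambda\le C\int W\,d\lambda\int e^{\kappa(\ell(y)-a)}\,d\lambda .$$
On the support of $\lambda$ we have $\ell(y)-a\le0.6(y-a'+3)$. By Jensen's inequality, the right side is at most $C_1D^{0.6}\|\mathcal L^*\lambda\|$, where $C_1$ does not depend on $D$. Choose $D$ with $C_1D^{0.6}\le D$.

At least half of the mass of $\lambda$ lies below the height $a'+C$. With (3.1) this gives (4.2). ∎

**Lemma 4.5.** *Let $\nu\ne0$ be a conformal measure on $K_0$, and let $a\ge Y$. Then $\nu$ is carried by $\{H=a\}$ if and only if each $\nu_j$ is finite and concentrated at $a_j$. In this case, $\nu$-almost every $z$ satisfies*
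$$|y_j(z)-a_j|\le j^2\quad\text{for all large }j.\tag{4.3}$$

*Proof.* Suppose that each $\nu_j$ is concentrated at $a_j$. Applying (4.2) $j$ times, we get
$$\nu\{y_j>a_j+j^2\}/\|\nu\|\le C^j\,\nu_j\{\operatorname{Im}>a_j+j^2\}/\|\nu_j\|\le C^jDe^{-\kappa j^2}.$$
The Borel–Cantelli lemma gives (4.3), and (4.3) implies $H(z)=a$.

Conversely, let $\nu$ be carried by $\{H=a\}$. We have $\nu=\int\lambda_w\,d\nu_n(w)$, where $\lambda_w=\mathcal L_0^*\cdots\mathcal L_{n-1}^*\delta_w$. By Lemma 4.4, $\lambda_w$ is concentrated at $\ell_{0,n}(\operatorname{Im}w+3)$.

For $\epsilon>0$, the sets $Q_n=\{\ell_{0,n}(y_n+3)\le a+\epsilon\}$ have bounded height and increase to a conull set. They satisfy
$$\int_{Q_n}e^{\kappa(\operatorname{Im}-a-\epsilon)}\,d\nu\le D\,\nu(Q_n)<\infty .$$
So half of the mass of $Q_n$ lies below a height independent of $n$. Hence $\nu$ is finite. Letting $n\to\infty$ and then $\epsilon\to0$, we see that $\nu$ is concentrated at $a$. The same argument applies to $\nu_j$, with $\ell_{j,n}$ in place of $\ell_{0,n}$. ∎

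Put $a_K=\inf_{K_0}H$.

**Proposition 4.6.** *For every $a\ge a_K$, there is a conformal probability measure on $K_0$ carried by $\{H=a\}$. If a sequence of such measures has parameters tending to $a$, then it is tight, and its weak limits are such measures for $a$.*

*Proof.* We begin with a remark on limits. For each $j$, let $\lambda_j^{(n)}$, $n\ge j$, be probability measures on $K_j$, concentrated at numbers tending to $a_j$. Assume that $\lambda_j^{(n)}$ is proportional to $\mathcal L_j^*\lambda_{j+1}^{(n)}$ for $n>j$. These measures are tight. Along a subsequence they converge, for every $j$, to a measure $\lambda_j$ concentrated at $a_j$. By (4.2), we may assume that the constants of proportionality converge to positive numbers $c_j$.

Suppose that all $\lambda_j$ are conformal. If $u$ is continuous with compact support in $E_j(\operatorname{int}\Pi_j)/\mathbb Z$, then $\mathcal L_ju$ is continuous with compact support. So the conformal measures $\lambda_j$ and $c_j\mathcal L_j^*\lambda_{j+1}$ agree on this open set. Every orbit in $K_j$ meets it, so they are equal. By Lemma 4.5, $\lambda_0$ is carried by $\{H=a\}$.

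This proves the second assertion, and reduces the first to the case $a>a_K$. In that case, for large $n$, the set $K_n$ has a point of height less than $a_n-3$. By (∗), it also has a point $w$ with $|\operatorname{Im}w-a_n|\le1$; otherwise the part of $K_n$ below this band would be compact, open and invariant.

Let $\lambda_n^{(n)}$ be the normalized weighted orbit segment of $w$ of length $\lfloor e^{a_n}\rfloor$. Each step changes the height and $\log|(F_n^k)'(w)|$ by $O(e^{-2\pi a_n})$. So $\lambda_n^{(n)}$ is concentrated at $a_n$, and each term has mass at most $Ce^{-a_n}$.

Let $\lambda_j^{(n)}$ be the normalization of $\mathcal L_j^*\cdots\mathcal L_{n-1}^*\lambda_n^{(n)}$. It is a weighted orbit segment, concentrated at $a_j$ by Lemma 4.4. By (4.2), each of its terms has mass at most $C^{n+1}e^{-a_n}$, which tends to $0$ by (4.1). A weighted orbit segment fails to be conformal only at its two ends. So the limits $\lambda_j$ are conformal, and the remark applies. ∎

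**Proposition 4.7.** *There is at most one conformal probability measure carried by $\{H=a\}$, and it has no atoms.*

*Proof.* We lift all measures periodically to $\mathbb C$, and write $\Delta(w,r)$ for the disc with center $w$ and radius $r$.

We first enlarge the domains of the coordinate changes. At any level, let $\zeta\in\Pi$ and let $w=\Phi(\zeta)$ have height $y\ge Y$. Extend $\Phi$ to $\Delta(\zeta,2y/3)$ by the formula $\Phi=R^{-k}\circ\Phi\circ T^{-k}$. Only $|k|\le y$ is needed. At the heights which occur, $R^{\pm1}$ is $O(e^{-y})$-close in $C^1$ to a real translation. So $|\Phi'-1|\le2\eta$ on this disc, and $\chi=E\circ\Phi^{-1}$ is univalent on $\Delta(w,y/2)$ with $|\chi'|\le0.6$.

For Borel subsets $Q$ of $\Delta(w,y/2)$ we have
$$\nu_j(\chi_j(Q))=\int_Q|\chi_j'|^\beta\,d\nu_{j+1}.\tag{4.4}$$
Indeed, on $\Phi(\Pi)$ this is the identity $\nu_j=\mathcal L_j^*\nu_{j+1}$. It extends because $\chi\circ R=\chi-1$, the measure $\nu_j$ is periodic, and $\nu_{j+1}$ is conformal for $R$.

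Let $\nu$ be as in the statement, and let $z\in K_0$ satisfy (4.3). For large $n$, (4.1) shows that $0.6^{n-j}\cdot64n^2\le y_j(z)/2$ for all $j\le n$. So we can compose the maps $\chi_j$, with integer translations, to obtain a univalent map $\Psi_n$ on $\Delta(w_n,64n^2)$ with $\Psi_n(w_n)=z$. Here $w_n=w_n(z)$, and $\Psi_n$ may be antiholomorphic because of the reflections.

Put $d_n=|\Psi_n'(w_n)|\le0.6^n$ and $r_n=8n^2d_n$. By Koebe's theorems, $|\Psi_n'|\asymp d_n$ on $\Delta(w_n,32n^2)$, and
$$\Psi_n(\Delta(w_n,2n^2))\subset\Delta(z,r_n)\subset\Psi_n(\Delta(w_n,32n^2)).$$
The measure $\nu_n$ is concentrated at $a_n$, and $|y_n(z)-a_n|\le n^2$. So both discs about $w_n$ have $\nu_n$-measure $\asymp n^2\|\nu_n\|$, where $\|\nu_n\|$ is the mass of one period. By (4.4),
$$\nu(\Delta(z,r_n))\asymp n^2d_n^\beta\|\nu_n\|.\tag{4.5}$$

An atom $z$ must satisfy (4.3). Its mass is at most $d_n^\beta\|\nu_n\|\le Cn^{-2}\nu(\Delta(z,r_n))$, which tends to $0$. So there are no atoms.

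Suppose that there are two different measures as in the statement. The positive and negative parts of their difference are conformal. So there are two mutually singular ones, $\nu$ and $\tilde\nu$. By (4.5), for every $z$ satisfying (4.3) and all large $n$,
$$\frac{\tilde\nu(\Delta(z,r_n))}{\nu(\Delta(z,r_n))}\asymp\frac{\|\tilde\nu_n\|}{\|\nu_n\|}.$$
By the Besicovitch differentiation theorem, the left side tends to $0$ for $\nu$-almost every $z$, and to $\infty$ for $\tilde\nu$-almost every $z$. The right side does not depend on $z$. This is a contradiction. ∎

We can now classify the KMS states.

**Theorem 4.8.** *Let $p$ be a Cremer fixed point of a rational map $f$ of degree at least two. There is a neighborhood $U$ of $p$ such that the following holds for every hedgehog $K\subset U$.*

1. *If $\beta<1$, then $\delta_p$ is the only $\beta$-conformal probability measure on $K$.*
2. *If $\beta>1$, the ergodic $\beta$-conformal probability measures on $K$ form an arc $\{\mu_r:0\le r\le1\}$ in the weak\* topology. They are mutually singular, $\mu_0=\delta_p$, and $\mu_r$ is nonatomic for $r>0$. Every $\beta$-conformal probability measure on $K$ equals $\int\mu_r\,d\lambda(r)$ for a unique probability measure $\lambda$ on $[0,1]$.*

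*Consequently, for the flow on $\mathcal O_f(K)$ generated by $\log|f'|$, the gauge-invariant $\beta$-KMS state is unique when $0<\beta<1$. When $\beta>1$, the gauge-invariant $\beta$-KMS states form a simplex affinely homeomorphic to the state space of $C[0,1]$.*

*Proof.* Assume $p=0$. Multiplication by $|\iota'|^\beta$ identifies conformal measures on $K_0$ with locally finite $\beta$-conformal measures on $K\setminus\{0\}$ for the spherical metric. So (1) follows from Proposition 4.3.

Let $\beta>1$. For $a\in[a_K,\infty)$, let $\mu^a$ be the normalized measure on $K$ obtained from Propositions 4.6 and 4.7. Put $\mu^\infty=\delta_0$ and $H(0)=\infty$. Uniqueness shows that $\mu^a$ is ergodic. Together with Proposition 4.6, it shows that $\mu^a$ is continuous in $a<\infty$. Continuity at $\infty$ holds because the supports shrink to $0$.

The measures $\mu^a$ are carried by the disjoint sets $\{H=a\}$. Disintegrate a conformal probability measure over the invariant Borel function $H$. Almost all conditional measures are conformal, so they are the $\mu^a$. The representing measure is the distribution of $H$, and hence is unique. Reparametrizing $[a_K,\infty]$ gives (2). The last assertions follow from Proposition 2.3. ∎

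**Remark 4.1.** Rationality was used only to obtain the bound $N$ in Example 3.1. So the theorem also holds for entire and meromorphic functions with finitely many singular values.

## 5. KMS states on Julia sets

### 5.1. Rational maps

Let $\mathcal P$ be the closure of the union of the forward orbits of the critical points, including the critical points themselves. The next lemma is standard (cf. [Mc2]).

**Lemma 5.1.** *Assume that $\beta>\beta_{\min}(f)$, or that $\beta=2$ and $J\ne\hat{\mathbb C}$. Then the Poincaré series*
$$\sum_{n\ge0}\ \sum_{f^n(x)=y}|(f^n)'(x)|^{-\beta}$$
*is bounded in a neighborhood of each $y_0\in J\setminus\mathcal P$.*

*Proof.* Take a disc $\Delta$ about $y_0$ whose tenfold enlargement misses $\mathcal P$. Let $g$ range over the inverse branches of the iterates on $\Delta$. Since $\Delta$ meets $J$, their derivatives tend to $0$ uniformly with the order of the branch [Be, Section 9.2]. Their distortion is bounded by Koebe's theorem. So it suffices to show that $\sum_g|g'(y_0)|^\beta<\infty$.

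If $J\ne\hat{\mathbb C}$, then $\Delta$ contains a nonempty open subset $W$ of the Fatou set with $f^n(W)\cap W=\emptyset$ for $n\ge1$. The sets $g(W)$ are disjoint. Summing their areas settles the case $\beta=2$.

For the other case, consider the branches with $2^{-k-1}<|g'(y_0)|\le2^{-k}$. Suppose that two of them, of orders $n_1\le n_2$, have intersecting images. Then $f^{n_1}\circ g_2$ is a branch of order $n_2-n_1$ whose derivative is bounded below. Hence $n_2-n_1$ is bounded, and these images have overlap bounded independently of $k$.

A conformal measure of exponent $\beta_{\min}$ has full support in $J$. Measuring the images with it bounds the sum of $|g'(y_0)|^{\beta_{\min}}$ over these branches, independently of $k$. Summing over $k$ finishes the proof. ∎

**Theorem 5.2.** *Let $O$ be a Cremer cycle of a rational map $f$ such that $f^{-1}(O)\setminus O$ is disjoint from $\mathcal P$. Assume that $\beta>\max\{1,\beta_{\min}(f)\}$, or that $\beta=2$ and $J\ne\hat{\mathbb C}$.*

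1. *$J$ carries a continuum of mutually singular, nonatomic, ergodic $\beta$-conformal probability measures.*
2. *Let $\varphi$ be continuous on $J$, with $\varphi\ge\log|f'|$ and with equality near $O$. Then the flow $\alpha^\varphi$ on $\mathcal O_f(J)$ has a continuum of extremal $\beta$-KMS states.*

*Proof.* Let $q$ be the period, and let $K$ be a small hedgehog for $f^q$ at a point of $O$.

We first check that $K\subset J$. Otherwise, by the classification of Fatou components, $K$ contains another nonrepelling cycle of $f^q$ or a periodic Jordan curve in a rotation domain. In the second case, the maximum principle shows that the curve surrounds a Siegel periodic point whose $f^q$-orbit lies in any disc containing $K$. There are only finitely many nonrepelling cycles, so both cases are impossible when $K$ is small.

Put $\hat K=\bigcup_{i<q}f^i(K)$. For $r>0$, let $\mu_r$ be given by Theorem 4.8 for $f^q$, and put
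$$\hat\mu_r=\sum_{i<q}(f^i)_*\big(|(f^i)'|^\beta\mu_r\big).$$
This measure is $\beta$-conformal and ergodic for the homeomorphism $f|_{\hat K}$.

Let $L^*$ be the operator of Section 2 on $J$, with $\varphi=\log|f'|$ for (1) and with the given $\varphi$ for (2). Then $L^*\hat\mu_r=\hat\mu_r+\lambda_r$, where $\lambda_r$ is a finite measure on $K^*=f^{-1}(\hat K)\setminus\hat K$. If $K$ is small, $K^*$ lies in the neighborhoods of the points of $f^{-1}(O)\setminus O$ given by Lemma 5.1. In particular, no critical point lies in $K^*$ or in its preimages. Since $e^{-\beta\varphi}\le|f'|^{-\beta}$, the measure
$$\tilde\mu_r=\hat\mu_r+\sum_{n\ge0}(L^*)^n\lambda_r$$
is finite. It is nonatomic and satisfies $L^*\tilde\mu_r=\tilde\mu_r$. For $\varphi=\log|f'|$, this says that it is $\beta$-conformal on $J$.

A completely invariant set is null for $\tilde\mu_r$ if and only if it is null for $\hat\mu_r$. Hence $\tilde\mu_r$ is ergodic. The measures $\hat\mu_r$ are carried by disjoint invariant subsets of $\hat K$, and the grand orbits of these subsets are disjoint. So the $\tilde\mu_r$ are mutually singular. Normalizing proves (1), and (2) follows from Proposition 2.3 and Lemma 2.4. ∎

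**Remark 5.1.** The function $\log|f'|$ is not continuous at the critical points. In (2) one can take $\varphi=\max\{\log|f'|,-C\}$ for any large $C$. On Thomsen's groupoid algebra, $\log|f'|$ itself defines a flow, and the nonatomic conformal measures correspond to a face of its KMS simplex [Th]. By (1), this flow also has a continuum of extremal $\beta$-KMS states.

### 5.2. Quadratic polynomials

We use the Mother Hedgehog Theorem of Dudko and Lyubich [DL]. It states that, for every irrational $\theta$, the polynomial $e^{2\pi i\theta}z+z^2$ restricts to a homeomorphism of a full compact connected set containing $0$ and the critical point.

**Theorem 5.3.** *Let $f$ be a quadratic polynomial with a Cremer cycle. For every $\beta\ge2$, its Julia set carries a continuum of mutually singular, nonatomic, ergodic $\beta$-conformal probability measures. The flows of Theorem 5.2(2) and Remark 5.1 have a continuum of extremal $\beta$-KMS states.*

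*For a residual set of $\theta$, the polynomial $e^{2\pi i\theta}z+z^2$ has a continuum of ergodic conformal measures of the minimal exponent on its Julia set.*

*Proof.* Let $O$ be the cycle and $q$ its period. If $q>1$, then $f^q$ has a quadratic-like restriction about the critical point which is hybrid equivalent to some $e^{2\pi i\theta}z+z^2$ with $\theta$ irrational [DH]. Its $q$ small filled Julia sets meet only at repelling periodic points [Mc1, Theorem 7.3].

In all cases, [DL] gives a compact set $Q$ in the small filled Julia set which contains the critical point and a point of $O$, and on which $f^q$ is a homeomorphism. Thus $\mathcal P\setminus\{\infty\}\subset\bigcup_{i<q}f^i(Q)$, and each $f^i(Q)$ contains exactly one point of $O$.

Suppose that $x\in f^i(Q)$ and $f(x)\in O$. Then $x$ has the same image as the point of $O$ in $f^i(Q)$. Since $f$ is injective on $f^i(Q)$, we get $x\in O$. So Theorem 5.2 applies for every $\beta\ge2$.

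For a residual set of $\theta$, the origin is a Cremer point [Be] and the hyperbolic dimension is $2$ [Sh, Theorem 2 and the proof of Theorem B]. The hyperbolic dimension equals $\beta_{\min}$ [Mc2, Theorem 1.1]. This proves the last assertion. ∎

## References

[AB] L. Ahlfors and L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960), 385–404.

[AC] A. Avila and D. Cheraghi, *Statistical properties of quadratic polynomials with a neutral fixed point*, J. Eur. Math. Soc. 20 (2018), 2005–2062.

[Be] A. F. Beardon, *Iteration of Rational Functions*, Springer, 1991.

[Ch] D. Cheraghi, *Topology of irrationally indifferent attractors*, arXiv:1706.02678.

[DMNU] M. Denker, R. D. Mauldin, Z. Nitecki and M. Urbański, *Conformal measures for rational functions revisited*, Fund. Math. 157 (1998), 161–173.

[DH] A. Douady and J. H. Hubbard, *On the dynamics of polynomial-like mappings*, Ann. Sci. École Norm. Sup. 18 (1985), 287–343.

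[DY] R. Douady and J.-C. Yoccoz, *Nombre de rotation des difféomorphismes du cercle et mesures automorphes*, Regul. Chaotic Dyn. 4 (1999).

[DL] D. Dudko and M. Lyubich, *Uniform a priori bounds for neutral renormalization*, arXiv:2210.09280.

[G] L. Geyer, *Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type*, arXiv:2612.29380.

[GS] J. Graczyk and S. Smirnov, *Non-uniform hyperbolicity in complex dynamics*, Invent. Math. 175 (2009), 335–415.

[IS] H. Inou and M. Shishikura, *The renormalization for parabolic fixed points and their perturbation*, preprint, 2006.

[IKW] M. Izumi, T. Kajiwara and Y. Watatani, *KMS states and branched points*, Ergodic Theory Dynam. Systems 27 (2007), 1887–1918.

[KW1] T. Kajiwara and Y. Watatani, *KMS states on C\*-algebras associated with self-similar sets*, arXiv:math/0405514.

[KW2] T. Kajiwara and Y. Watatani, *C\*-algebras associated with complex dynamical systems*, Indiana Univ. Math. J. 54 (2005), 755–778.

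[LN] M. Laca and S. Neshveyev, *KMS states of quasi-free dynamics on Pimsner algebras*, J. Funct. Anal. 211 (2004), 457–482.

[Mc1] C. T. McMullen, *Complex Dynamics and Renormalization*, Princeton University Press, 1994.

[Mc2] C. T. McMullen, *Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps*, Comment. Math. Helv. 75 (2000), 535–593.

[PM1] R. Pérez-Marco, *Fixed points and circle maps*, Acta Math. 179 (1997), 243–294.

[PM2] R. Pérez-Marco, *Unique ergodicity of hedgehogs*, arXiv:2609.28797.

[Pr] E. A. Prado, *Ergodicity of conformal measures for unimodal polynomials*, arXiv:math/9606222.

[Sh] M. Shishikura, *The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets*, Ann. of Math. 147 (1998), 225–267.

[Su] D. Sullivan, *Conformal dynamical systems*, Lecture Notes in Math. 1007, Springer, 1983, 725–752.

[Th] K. Thomsen, *KMS states and conformal measures*, Comm. Math. Phys. 316 (2012), 615–640.

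[Y] J.-C. Yoccoz, *Théorème de Siegel, nombres de Bruno et polynômes quadratiques*, Astérisque 231 (1995), 3–88.
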